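\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Tor}{\mathsf{T}_d}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Large Weyl Sums and Ternary Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

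\begin{abstract}
Chen and Shparlinski have shown that the vectors $(x_1,\ldots,x_d)$ with
$$
\left|\sum_{n=1}^N \exp\left(2\pi i\left(x_1n+\ldots+x_dn^d\right)\right)\right|\ge N^\alpha
$$
for infinitely many $N$, where $0<\alpha<1$, form a residual set, and have
bounded from below its Hausdorff dimension in every cube. We give a short
elementary proof of both results, which uses one geometric progression, one
summation by parts and a count of ternary digits. It treats all $d\ge2$ at
once, recovers their bound for $d=2$ and improves it for $d\ge3$. A variant
of the argument disproves, for $d\ge5$, a conjectured formula for this
dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

One finds large Weyl sums by looking near rational points at which the
complete sum is large. With prime denominators this is easy in degree two,
since the modulus of a Gauss sum is known. In higher degrees the complete sum
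may vanish, and much of the work of Chen and Shparlinski~\cite{ChSh} goes into
showing that every small box still contains a suitable point.

Here we observe that this difficulty disappears with other denominators. We
give the linear and quadratic coefficients the denominator $9^k$, and the
remaining ones the denominator $3^k$. Then the modulus of the complete sum is
found in a few lines, whatever the degree. Moreover, a run of zeros in the
ternary expansions places a vector close to such a point, so the Hausdorff
dimension can be estimated by counting digits.

\subsection{Set-up and background}

Let $d\ge2$, $\Tor=(\R/\Z)^d$ and $\e(z)=\exp(2\pi iz)$. The \emph{Weyl sums}
of $\vx=(x_1,\ldots,x_d)$ are
$$
S_d(\vx;N)=\sum_{n=1}^N\e\left(x_1n+\ldots+x_dn^d\right).
$$
Given $0<\alpha<1$, we study the set
$$
\cE_{\alpha,d}=\{\vx\in\Tor:~|S_d(\vx;N)|\ge N^\alpha
\text{ for infinitely many } N\in\N\}.
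$$
By~\cite[Theorem~1.3]{ChSh}, its complement is of the first Baire category,
that is, a countable union of nowhere dense sets. By~\cite[Theorem~1.5]{ChSh},
its Hausdorff dimension in any cube $\fQ\subseteq\Tor$ satisfies
\begin{equation}\label{eq:old}
\dim(\cE_{\alpha,d}\cap\fQ)\ge
\begin{cases}
\min\{3/2,\,3(1-\alpha)\}, & d=2,\\
\min\{\kappa_d,\,2\kappa_d(1-\alpha)\}, & d\ge3,
\end{cases}
\end{equation}
where
$$
\kappa_d=\max_{\nu=1,\ldots,d}\min\left\{\frac1{2\nu},\frac1{2d-\nu}\right\}
\le\frac{3}{4d}.
$$
For $d=2$ the proof in~\cite{ChSh} requires a planar Jarn\'ik--Besicovitch
theorem with prime denominators. For $d\ge3$ it combines the Weil bound, a
theorem of Knizhnerman and Sokolinskii on large complete sums, the
Koksma--Sz\"usz inequality and an inductive Cantor construction.

More is now known in two cases. Chen, Kerr, Maynard and
Shparlinski~\cite{CKMS} have shown, by estimating moments, that
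$\cE_{\alpha,d}$ has full measure for $\alpha<1/2$. For $\alpha>1/2$, Baker,
Chen and Shparlinski~\cite[Theorem~2.1]{BCS} have obtained the exact value
$$
\dim\cE_{\alpha,2}=\min\{7/2-3\alpha,\,6(1-\alpha)\}.
$$
Their lower bound rests on a theorem of Rynne~\cite{Ryn} on simultaneous
approximation and, as they point out, vanishing complete sums prevent its
extension to $d\ge3$.

\subsection{Main results}

\begin{theorem}\label{thm:Baire}
Let $d\ge2$ and $0<\alpha<1$. Then $\Tor\setminus\cE_{\alpha,d}$ is of the
first Baire category.
\end{theorem}

\begin{theorem}\label{thm:dim}
Let $d\ge2$ and $0<\alpha<1$. Then every cube $\fQ\subseteq\Tor$ satisfies
$$
\dim(\cE_{\alpha,d}\cap\fQ)\ge\min\{3/2,\,3(1-\alpha)\}.
$$
\end{theorem}

Theorem~\ref{thm:Baire} is~\cite[Theorem~1.3]{ChSh}. Theorem~\ref{thm:dim}
coincides with~\eqref{eq:old} for $d=2$, and improves it by the factor
$3/(2\kappa_d)\ge2d$ for $d\ge3$. The only result quoted in their proofs is
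the mass distribution principle. We do not consider the monomial sums, which
are studied in~\cite{ChSh} by a separate method.

The plan of passing from rational points to their neighbourhoods, and then to
a Cantor set, is that of~\cite{ChSh}, and neighbourhoods with sides $N^{-1}$
and $N^{-2}$ are used in~\cite{BCS}. Each of our tools is also known. The
substitution in Lemma~\ref{lem:complete} is the usual one for square moduli,
see~\cite[Section~12.3]{IwKow}. The stability of
$\max_{M\le N}|S_d(\vx;M)|$ under perturbations, which underlies
Lemma~\ref{lem:large}, appears in a one-parameter form
in~\cite[Corollary~3.2]{CKS}. Sets defined by digit restrictions are
classical, see~\cite[Chapter~1]{BiPe}. Finally, bounds for $d=2$ pass to
higher degrees if one appends zero coefficients,
compare~\cite[Equation~(1.10)]{CKS}, although this does not reach a prescribed
cube. Our contribution is the choice of rational points which allows these
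tools alone to prove both theorems.

\subsection{Applications to uniform distribution}

Let $D_d(\vx;N)$ be the discrepancy, not divided by $N$, of the fractional
parts of $x_1n+\ldots+x_dn^d$, $1\le n\le N$. Define $\cD_{\alpha,d}$ like
$\cE_{\alpha,d}$, with $D_d$ in place of $|S_d|$. The Koksma inequality
$S_d(\vx;N)=O(D_d(\vx;N))$, see~\cite[Theorem~1.14]{DrTi}, gives
$\cE_{\beta,d}\subseteq\cD_{\alpha,d}$ whenever $\alpha<\beta<1$. Letting
$\beta\to\alpha$, we see that Theorems~\ref{thm:Baire} and~\ref{thm:dim} also
hold for $\cD_{\alpha,d}$. This contains~\cite[Theorems~1.9 and~1.10]{ChSh}.

\section{Preliminaries}

\subsection{Notation and conventions}

We regard $\Tor$ as $[0,1)^d$, and all cubes have positive side length. We
write $U\ll V$ for $U=O(V)$. In this section and the next one we fix $d$,
$\alpha$ and a real number
\begin{equation}\label{eq:tau}
\tau>\max\{2,\,1/(1-\alpha)\}.
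\end{equation}

\subsection{Complete rational sums}

For $k\in\N$ let
$$
\cR_k=\left\{\left(\frac{a_1}{9^k},\frac{a_2}{9^k},\frac{a_3}{3^k},\ldots,
\frac{a_d}{3^k}\right):~a_1,\ldots,a_d\in\Z,\ 3\nmid a_2\right\},
$$
where only the first two coordinates are present if $d=2$.

\begin{lemma}\label{lem:complete}
If $\vr\in\cR_k$ and $9^k\mid N$, then $|S_d(\vr;N)|=N/3^k$.
\end{lemma}

\begin{proof}
Put $m=3^k$ and $f(n)=r_1n+\ldots+r_dn^d$. Modulo one, the terms of degree at
least three have period $m$. Hence for $u,v\in\Z$ we have
$f(u+mv)\equiv f(u)+(a_1+2a_2u)v/m \pmod 1$, and so
$$
S_d(\vr;N)=\sum_{u=1}^{m}\e(f(u))\sum_{v=0}^{N/m-1}
\e\left(\frac{(a_1+2a_2u)v}{m}\right).
$$
As $m$ divides $N/m$, the inner sum is $N/m$ if $m\mid a_1+2a_2u$ and is zero
otherwise. Since $\gcd(2a_2,m)=1$, the first case occurs for exactly one $u$.
\end{proof}

\subsection{Large Weyl sums}

We put $N_k=3^{\fl{\tau k}}$ and define the open sets
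$$
\cU_k=\bigcup_{\vr\in\cR_k}
\left\{\vx\in\Tor:~|x_j-r_j|<N_k^{-j},\ j=1,\ldots,d\right\}.
$$
We do not need to know at which length the sums of $\vx\in\cU_k$ become large.
We therefore estimate the sum at $\vr$ in terms of the sums at $\vx$, which
avoids any bound on incomplete rational sums.

\begin{lemma}\label{lem:large}
If $\vx\in\cU_k$ for infinitely many $k$, then $\vx\in\cE_{\alpha,d}$.
\end{lemma}

\begin{proof}
Otherwise there is a constant $C$ with $|S_d(\vx;M)|\le CM^\alpha$ for all
$M\in\N$. Take $k$ with $\vx\in\cU_k$ and a corresponding $\vr\in\cR_k$, and
put
$$
N=N_k,\qquad \psi(t)=\e\left((r_1-x_1)t+\ldots+(r_d-x_d)t^d\right).
$$
Summation by parts gives
$$
S_d(\vr;N)=S_d(\vx;N)\psi(N)-\int_1^N S_d(\vx;\fl t)\psi'(t)\,dt,
$$
where
$$
\int_1^N|\psi'(t)|\,dt\le2\pi\sum_{j=1}^d|r_j-x_j|N^j\le2\pi d.
$$
Since $\tau>2$, we have $9^k\mid N_k$, and Lemma~\ref{lem:complete} yields
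$$
N_k/3^k\le(1+2\pi d)CN_k^\alpha.
$$
This fails for all large $k$, because $\tau(1-\alpha)>1$.
\end{proof}

\subsection{Hausdorff dimension}

We use the \emph{mass distribution principle} in the following form,
see~\cite[Section~4.1]{Falc}.

\begin{lemma}\label{lem:mass}
Let $\mu$ be a Borel probability measure supported on a compact set
$\cF\subseteq\R^d$, and let $s>0$. If $\mu(B)\ll(\diam B)^s$ for all balls $B$
of diameter less than one, then $\dim\cF\ge s$.
\end{lemma}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:Baire}}

The set $\cR_k$ is a product of $d$ subsets of $\R$ whose gaps are at most
$3^{-k}$. Hence for each $K$ the open set $\bigcup_{k\ge K}\cU_k$ is dense in
$\Tor$, and its complement is nowhere dense. By Lemma~\ref{lem:large}, these
countably many complements cover $\Tor\setminus\cE_{\alpha,d}$. \qed

\subsection{Proof of Theorem~\ref{thm:dim}}\label{sec:dim}

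Choose an integer $h>\tau$ so large that $\fQ$ contains a cube
$\prod_{j=1}^d[c_j3^{-h},(c_j+1)3^{-h}]$ with $c_j\in\Z$, and put
$k_\ell=(h+\ell)!$ for $\ell\in\N$. Let $\cF$ be the set of $\vx$ whose
coordinates have ternary expansions of the following form:
\begin{itemize}
\item for $j\ge3$ we have $x_j=c_j3^{-h}$;
\item for $j=1,2$ the first $h$ digits of $x_j$ are those of $c_j3^{-h}$, and
for each $\ell$ the digits in the positions from $2k_\ell$ to
$\fl{j\tau k_\ell}$ form the block $10\ldots0$.
\end{itemize}
These requirements do not overlap, as $h<2k_1$ and $\tau k_\ell<k_{\ell+1}$.
All other digits of $x_1$ and $x_2$ are arbitrary, and we call them
\emph{free}. Clearly $\cF$ is a compact subset of $\fQ$.

Let $\vx\in\cF$ and $k=k_\ell$. Truncating $x_1$ and $x_2$ after $2k$ digits
gives a point $\vr\in\cR_k$, since the last digit retained is $1$. The zeros
which follow it ensure that
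$$
|x_j-r_j|<3^{-\fl{j\tau k}}\le N_k^{-j},\qquad j=1,\ldots,d.
$$
Thus $\vx\in\cU_{k_\ell}$ for every $\ell$, and Lemma~\ref{lem:large} shows
that $\cF\subseteq\cE_{\alpha,d}\cap\fQ$.

Now let $L(n)$ be the total number of free digits in the first $n$ positions
of $x_1$ and $x_2$. Suppose that $2k_\ell\le n<2k_{\ell+1}$ with $\ell\ge2$.
With $t=\min\{n,j\tau k_\ell\}$, the $\ell$th block of $x_j$ occupies at most
$$
t-2k_\ell+1\le\left(1-\frac{2}{j\tau}\right)t+1
\le\left(1-\frac{2}{j\tau}\right)n+1
$$
of these positions. At most $2\tau k_{\ell-1}=o(n)$ digits are prescribed
before this block. Therefore
\begin{equation}\label{eq:free}
L(n)\ge\frac{2n}{\tau}+\frac{n}{\tau}-o(n),\qquad n\to\infty.
\end{equation}

Choose the free digits independently and uniformly at random, and let $\mu$ be
the distribution of the resulting point of $\cF$. Let $B$ be a ball with
$3^{-n-1}\le\diam B<3^{-n}$. Its projection to any axis meets at most two
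intervals $[c3^{-n},(c+1)3^{-n}]$, $c\in\Z$. So the condition $\vx\in B$
leaves at most four choices for the first $n$ digits of $x_1$ and $x_2$.
By~\eqref{eq:free}, for any fixed $0<s<3/\tau$ we obtain
$$
\mu(B)\le4\cdot3^{-L(n)}\ll(\diam B)^s.
$$
Lemma~\ref{lem:mass} gives $\dim\cF\ge3/\tau$, and it remains to let $\tau$
tend to the right hand side of~\eqref{eq:tau}. \qed

\section{Further results and an open problem}

This section is not needed for Theorems~\ref{thm:Baire} and~\ref{thm:dim}. We
show that other denominators give a stronger bound when $d\ge3$ and $\alpha$
is close to $1$. Put $s(d)=d(d+1)/2$.

\begin{theorem}\label{thm:further}
Let $d\ge2$ and $0<\alpha<1$. Then every cube $\fQ\subseteq\Tor$ satisfies
$$
\dim(\cE_{\alpha,d}\cap\fQ)\ge\min\{1,\,s(d)(1-\alpha)\}.
$$
\end{theorem}

Fix a prime $p\nmid d$. Sums of the following type, with $m=p$, go back to
Hua's work on the singular series in Tarry's problem,
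see~\cite[Chapter~2]{ACK}.

\begin{lemma}\label{lem:Hua}
Let $m=p^k$ and $\vr=(a_1/m,a_2/m^2,\ldots,a_d/m^d)$, where $a_j\in\Z$ and
$p\nmid a_d$. If $m^d\mid N$, then $S_d(\vr;N)=N/m$.
\end{lemma}

\begin{proof}
Write $n/m=u/g$ in lowest terms. The terms with $g=1$ contribute $N/m$. For a
fixed $g>1$, the numerator $u$ covers each reduced residue class modulo $g^d$
equally often, and the phase is $F(u)/g^d$, where
$F(u)=\sum_{j=1}^da_jg^{d-j}u^j$. Put $w=g^d/p$. Then $p\mid w$ and
$g^d\mid w^2$, so
$$
F(u+vw)\equiv F(u)+vwF'(u)\equiv F(u)+vw\,da_du^{d-1}\pmod{g^d}.
$$
As $p\nmid da_du^{d-1}$, the classes $u+vw$, $v=0,\ldots,p-1$, together
contribute zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:further}]
Take $\tau>\max\{s(d),1/(1-\alpha)\}$ and $N_k=p^{\fl{\tau k}}$, and choose
$h$ and $k_\ell$ as in Section~\ref{sec:dim}, now in base $p$. For every
$j=1,\ldots,d$ we prescribe the first $h$ digits of $x_j$, so that
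$\vx\in\fQ$, and place the block $10\ldots0$ in the positions from $jk_\ell$
to $\fl{j\tau k_\ell}$ for each $\ell$. For $k=k_\ell$, truncating each $x_j$
after $jk$ digits gives a point $\vr$ as in Lemma~\ref{lem:Hua} with
$|x_j-r_j|<N_k^{-j}$. Since $S_d(\vr;N_k)=N_k/p^k$, the proof of
Lemma~\ref{lem:large} shows that $\vx\in\cE_{\alpha,d}$.

For $k_\ell\le n<k_{\ell+1}$, the number $L(n)$ of free digits in the first
$n$ positions of $x_1,\ldots,x_d$ satisfies
$$
L(n)\ge\sum_{j=1}^d\min\{n,jk_\ell\}+\max\{0,n-\tau k_\ell\}-o(n)
\ge\frac{s(d)}{\tau}\,n-o(n).
$$
Indeed, if $n\le\tau k_\ell$, then $\min\{n,jk_\ell\}\ge jn/\tau$ for each
$j$. If $n>\tau k_\ell$, then the sum over $j$ equals $s(d)k_\ell$, and we use
$n-\tau k_\ell\ge(n-\tau k_\ell)s(d)/\tau$. Choosing the free digits at random,
we have $\mu(B)\le2^dp^{-L(n)}$ whenever $\diam B<p^{-n}$. Hence
Lemma~\ref{lem:mass} gives $\dim(\cE_{\alpha,d}\cap\fQ)\ge s(d)/\tau$, and the
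result follows.
\end{proof}

On the basis of a heuristic argument from~\cite{CKMS}, it is conjectured
in~\cite[Conjecture~1.2]{BCS} that for $1/2<\alpha<1$ one has
$$
\dim\cE_{\alpha,d}=\min_{j=1,\ldots,d}
\frac{d+1+j\vartheta_j-(\vartheta_1+\ldots+\vartheta_j)}{1+\vartheta_j},
\qquad \vartheta_j=\frac{j}{2(1-\alpha)}-1.
$$
The term with $j=1$ equals $2(d+1)(1-\alpha)$. Thus
Theorem~\ref{thm:further} shows that the conjecture is false for $d\ge5$ and
$1-1/(2d+2)<\alpha<1$.

In the other direction, $\dim\cE_{\alpha,d}\le(d^2+1)(1-\alpha)$ for $d\ge3$
and $\alpha$ close to $1$, by~\cite[Theorem~2.2]{BCS}. In this range the
coefficient $s(d)$ is therefore within a factor of two of the truth.

\begin{question}
For $d\ge3$, does $(1-\alpha)^{-1}\dim\cE_{\alpha,d}$ have a limit as
$\alpha\to1$, and if so, what is it?
\end{question}

\end{document}
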